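\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Differentiation Brings Out Random Matrix Spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the $k$th derivative of the Riemann $\Xi$-function are expected
to be spaced like the zeros of the $k$th derivative of a random matrix
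polynomial. We prove this, with no hypothesis, up to an error which is
exponentially small in $k$. As $k$ grows the gaps have Gaussian fluctuations
of size $1/k$, until $k$ is comparable to the logarithm of the height and the
primes take over. We also show that differentiation forgets nothing: for any
single $k$, exact agreement of the local statistics is equivalent to the GUE
hypothesis for the zeta-function itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Xi(t)=\xi(\frac12+it)$ be Riemann's function. The GUE hypothesis says
that its zeros are spaced like the eigenvalues of a large random unitary
matrix. The same should be true after both functions have been differentiated
$k$ times. The main idea of this paper is that the statement for the $k$th
derivative can be proved with an error $e^{-ck}$, although its exact form is
as strong as the original hypothesis. Neither fact depends on the Riemann
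Hypothesis (RH). Precise statements are in Section~\ref{sec:main}.

Farmer and Rhoades~\cite{FR} showed that repeated differentiation drives zeros
toward equal spacing, and proposed this as a way to study the zeta-function
and its relation to random matrices. Convergence to equal spacing is now known
for $\Xi$ near the origin~\cite{Ki} and in many other
cases~\cite{Be,COR,FY,PS}. High on the critical line much less is known.
Conrey~\cite{Co} proved that a proportion $1-O(k^{-2})$ of the zeros of
$\Xi^{(k)}$ are real. On RH, Farmer, Gonek and Lee~\cite{FGL} for $k=1$, and
Bian~\cite{Bi} for $k\ge2$, found the pair correlation for test functions of
restricted Fourier support. The problem of describing the approach to equal
spacing is raised in~\cite{FGL}. Sodin~\cite{So} showed that RH and the GUE
hypothesis together imply the random matrix prediction for the derivatives.

\subsection{What a high derivative sees}

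Suppose the zeros of a real entire function $f$ lie near the real axis and are
one unit apart on average. Above the axis we can write
$f(z)=e^{-i\pi z}g(z)$, where $g$ varies slowly. With $D=d/dz$,
$$
f^{(k)}(z)=e^{-i\pi z}(D-i\pi)^kg(z)
\approx(-i\pi)^ke^{-i\pi z}\,g\Big(z+\frac{ik}{\pi}\Big),
$$
because $(1+iD/\pi)^k$ is close to $e^{ikD/\pi}$. So $k$ derivatives on the
axis should reflect the behavior of $f$ at height $k/\pi$. This is the saddle
point picture of Berry~\cite{Be}, and it is implicit in~\cite{Co}. At that
height the zeta-function is usually described by a short sum over primes,
whose first $ck$ or so moments can be computed. We will show that the gap
statistics are an \emph{analytic} function of that sum, so that $ck$ moments
determine them with exponential accuracy.

In the other direction, $f'$ determines $f$ up to an additive constant. The
zeta-function has long valleys where it is extremely small, and only one
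choice of the constant can produce them. This is why nothing is forgotten.

In the next section we begin with an exact law for the effect of
differentiation on gaps, and then state the main results.
Section~\ref{sec:far} describes the zeta-function and random matrix
polynomials away from their zeros, treating the line and the circle together.
In Section~\ref{sec:almost} we locate the zeros of a high derivative. The main
results are proved in Sections~\ref{sec:proof} and~\ref{sec:forget}.

\section{Gaps get averaged}

\subsection{An exact form of Riesz's theorem}

A theorem of M.~Riesz, extended in~\cite{FR}, says that every gap between
zeros of $f'$ lies between the smallest and the largest gap between zeros
of~$f$. The following refinement also keeps count of the gaps.

\begin{theorem}\label{thm:average}
Let $f$ be a real entire function of order at most $1$ with only real zeros
$\cdots\le z_n\le z_{n+1}\le\cdots$, unbounded in both directions, and let
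$w_n\in[z_n,z_{n+1}]$ be the zeros of $f'$. There are $a_{nm}\ge0$ with
$$
w_{n+1}-w_n=\sum_m a_{nm}(z_{m+1}-z_m),\qquad
\sum_m a_{nm}=1,\qquad \sum_n a_{nm}\le1 .
$$
\end{theorem}

The weights in the proof are those of the Gauss--Lucas theorem. For
polynomials their column sums are known, see~\cite[Section~3]{KPPSS}.

\begin{proof}
We slide each zero to the next one. Put $g_m=z_{m+1}-z_m$ and
$z_m(t)=z_m+tg_m$, and let
$$
F_t(z)=\frac{f'}{f}(z)+\sum_m\Big(\frac1{z-z_m(t)}-\frac1{z-z_m}\Big),
\qquad 0\le t\le1 .
$$
The $m$th term is at most $\int_{z_m}^{z_{m+1}}|z-x|^{-2}dx$ in size, so the
sum converges, and $F_1=F_0$. By the Hadamard product, $\Im F_t<0$ in the
upper half-plane and $F_t'(z)=-\sum_m(z-z_m(t))^{-2}$.

Let $0<t<1$. If $z_n(t)<z_{n+1}(t)$, let $w_n(t)$ be the unique zero of $F_t$
between them. Implicit differentiation gives
\begin{equation}\label{velocity}
\frac{dw_n}{dt}=\sum_m a_{nm}(t)g_m,\qquad
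a_{nm}(t)=\frac{(w_n(t)-z_m(t))^{-2}}{|F_t'(w_n(t))|}.
\end{equation}
If instead $z_n(t)=z_{n+1}(t)$ is a point of multiplicity $\mu$, let $w_n(t)$
be that point, and let $a_{nm}(t)=1/\mu$ for the $\mu$ indices which belong to
it and $0$ for the others. Those indices have $g_m=0$, so the first formula
in~\eqref{velocity} still holds. In both cases the row sum is~$1$.

The function $1/F_t$ maps the upper half-plane to itself. If $z_m(t)$ has
multiplicity $\mu\ge1$, the Nevanlinna representation therefore gives
$$
\frac1\mu=\Big(\frac1{F_t}\Big)'(z_m(t))
\ge\sum_{F_t(w)=0}\frac{(w-z_m(t))^{-2}}{|F_t'(w)|}.
$$
The other rows contribute $(\mu-1)/\mu$, so each column sum is at most~$1$.
Finally, $w_n(t)$ tends to $w_n$ as $t\to0$ and to $w_{n+1}$ as $t\to1$. Take
$a_{nm}=\int_0^1a_{nm}(t)\,dt$.
\end{proof}

The averaging need not be as effective as taking midpoints. The polynomial
$z^2(z-1)^2(z-2)^2$ has $\frac12(z_{n+2}-z_n)=\frac12$ for all $n$, while its
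derivative has a gap $1-1/\sqrt3<\frac12$. So the inequality conjectured
in~\cite[Section~5.1]{FR} can fail.

\subsection{Small gaps for the $\Xi$-function}

Motivated by the work of Conrey and Iwaniec~\cite{CI}, both \cite{FR} and
\cite{FGL} ask whether many small gaps for $\Xi^{(k)}$ force about as many
for~$\Xi$. They do. Let $G_k(d,T)$ count the gaps of length at most $d$
between consecutive zeros of $\Xi^{(k)}$, with left endpoint in $[-T,T]$.

\begin{corollary}
Assume RH. For $0<d<d'$ and $T\ge2$,
$$
G_0(d',2T)\ge(1-d/d')\,G_k(d,T)-O_k(\log^2T).
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:average} to $\Xi^{(j)}$, where $j<k$. By interlacing,
its gaps are bounded and it has $O_k(\log R)$ zeros in a unit interval at
height~$R$. By~\eqref{velocity} we have $a_{nm}\ll_k z_m^{-2}$ when
$|w_n|\le R$ and $|z_m|>2^{1/k}R$. So Jensen's inequality for the convex
function $\phi(g)=\max(0,1-g/d')$ gives
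$$
\sum_{|w_n|\le R}\phi(w_{n+1}-w_n)\le
\sum_{|z_m|\le2^{1/k}R}\phi(z_{m+1}-z_m)+O_k(\log^2R).
$$
Use this $k$ times.
\end{proof}

The application to Landau--Siegel zeros has been overtaken by the recent
preprint~\cite{OAI}. We turn to the connection with random matrices, and from
now on RH is not assumed.

\subsection{High derivatives}\label{sec:main}

Write $e(x)=e^{2\pi ix}$. We compare two random entire functions, each with
zeros one unit apart on average. \emph{On the line}, $\tau$ is uniform on
$[T,2T]$ and
\begin{equation}\label{line}
f(z)=\Xi\Big(\tau+\frac{2\pi z}{L}\Big),\qquad L=\log\frac T{2\pi}.
\end{equation}
\emph{On the circle}, $U$ is a Haar distributed $N\times N$ unitary matrix
with eigenvalues $e(x_j/N)$, and
\begin{equation}\label{circle}
f(z)=\prod_{j=1}^N\sin\frac{\pi(z-x_j)}N .
\end{equation}

Let $\gamma_n$ be the real zeros of $\Xi^{(k)}$, in increasing order and with
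multiplicity. We measure the departure from equal spacing by
$$
X_n=k\Big((\gamma_{n+1}-\gamma_n)\frac{\log(\gamma_n/2\pi)}{2\pi}-1\Big).
$$
On the circle the zeros $w_n$ of $f^{(k)}$ are real, with $N$ in each period,
and we put $X_n=k(w_{n+1}-w_n-1)$. For $\lambda\in\R^k$ let
$$
\Phi_n=\exp\big(i(\lambda_0X_n+\lambda_1X_{n+1}+\cdots
+\lambda_{k-1}X_{n+k-1})\big).
$$
Let $\varphi_T(\lambda)$ be the average of $\Phi_n$ over
$T\le\gamma_n\le2T$, and let $\psi_N(\lambda)$ be its expected average over a
period on the circle. These are the joint characteristic functions of $k$
consecutive gaps.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $k\ge1$ and every
$\lambda\in\R^k$ with $\sum_j|\lambda_j|\le c\sqrt k$,
$$
\limsup_{T,N\to\infty}|\varphi_T(\lambda)-\psi_N(\lambda)|\ll e^{-ck}.
$$
The implied constant is absolute.
\end{theorem}

By Fourier inversion, the two averages of any fixed Schwartz function of
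$X_n,\ldots,X_{n+r}$ agree to all orders in~$1/k$. The proof shows that
nothing changes if the non-real zeros are included and listed by their real
parts. The next result gives the leading term, and shows where the random
matrix model stops being correct.

\begin{theorem}\label{thm:law}
Suppose $k=k(T)\to\infty$ and $k/\log T\to\kappa<\infty$. If $\kappa=0$, the
distribution of $X_n$ over $T\le\gamma_n\le2T$ converges to the normal law
with mean $0$ and variance $\frac18$. If $\kappa>0$, it converges to the law
of
$$
2\kappa\,\Re\sum_p\frac{Z_p\log p}{p^{1/2+2\kappa}-Z_p},
$$
where the $Z_p$ are independent and uniform on the unit circle.
\end{theorem}

The second law has a positive third moment, so it is not normal. Both are
laws of $\zeta'/\zeta$: the second goes back to Bohr and Jessen, and the first
was studied by Lester~\cite{Le}, with related results in~\cite{BK,Ro}. What is
new is that they govern individual gaps.

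For the exact statement we regard zeros as a random point set in~$\C$, and we
use convergence in distribution for the vague topology.

\begin{theorem}\label{thm:converse}
Fix $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(A)] The zeros of \eqref{line} converge to the sine process on the real
axis.
\item[(B)] The zeros of the $k$th derivatives of \eqref{line} and
\eqref{circle} have the same limit.
\item[(C)] The zeros of the $k$th derivatives of
$\zeta(\frac12+i\tau+2\pi iz/L)$ and $\det(I-e(-z/N)U)$ have the same limit.
\end{enumerate}
\end{theorem}

Statement (A) is the GUE hypothesis. Since non-real zeros come in conjugate
pairs, it implies that almost all zeros of $\zeta$ are simple and on the
critical line. On RH the implication from (A) to (B) is Sodin's~\cite{So}, and
the point of the theorem is the converse. We do not prove any of the three
statements. Indeed, a process on a half-integer lattice is consistent with the
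known band-limited correlations~\cite{LR}, so one should not expect the error
in Theorem~\ref{thm:main} to be removed by such information.

\section{Away from the zeros}\label{sec:far}

Below, $c$ and $C$ are positive constants which may change from line to line.

\subsection{A short sum on the line and on the circle}

We use two results of Selberg~\cite{Se}. The first is the density theorem
\begin{equation}\label{density}
N(\sigma,T)\ll T^{1-\frac14(\sigma-\frac12)}\log T,\qquad \sigma\ge\tfrac12,
\end{equation}
where $N(\sigma,T)$ counts zeros $\beta+i\gamma$ of $\zeta$ with
$\beta>\sigma$ and $0<\gamma\le T$. The second is his formula (4.9), see
also~\cite[Section~3]{Le}. For $t\ge2$ and $2\le V\le t^2$ put
$\sigma_t=\frac12+2\max(\beta-\frac12,\,2/\log V)$, the maximum being over
zeros with $|t-\gamma|\le V^{3|\beta-1/2|}/\log V$. Then for
$\sigma\ge\sigma_t$,
\begin{equation}\label{selberg}
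-\frac{\zeta'}{\zeta}(\sigma+it)=\mathcal D(\sigma+it)+
O\Big(V^{\frac14-\frac\sigma2}\big(|\mathcal D(\sigma_t+it)|+\log t\big)\Big).
\end{equation}
We take $V=e^{\delta L}$ with $\delta=1/100$. Then
$\mathcal D(s)=\sum\Lambda(n)v(\log n/L)n^{-s}$, where $v$ is a fixed
continuous function with $0\le v\le1$, equal to $1$ on $[0,\delta]$ and to $0$
beyond~$3\delta$.

In both settings define
$$
P(z)=\sum_\nu b_\nu Z_\nu\,v(\alpha_\nu)\,e(\alpha_\nu z).
$$
On the line $\nu$ runs over primes, and on the circle over positive integers,
with
\begin{align*}
\alpha_\nu&=\frac{\log\nu}L,&
b_\nu&=\frac{2\pi i\log\nu}{L\sqrt\nu},&
Z_\nu&=\nu^{i\tau}&&\text{(line)},\\
\alpha_\nu&=\frac\nu N,&
b_\nu&=-\frac{2\pi i\sqrt\nu}{N},&
Z_\nu&=\frac{\Tr U^{-\nu}}{\sqrt\nu}&&\text{(circle)}.
\end{align*}
On the circle put $P^*=P$. On the line we restore the prime powers and a
constant from Stirling's formula:
\begin{equation}\label{Pstar}
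P^*(z)=\frac{2\pi i}L\Big(\mathcal D\Big(\frac12-i\tau-\frac{2\pi iz}L\Big)
-\frac12\log\frac\tau T+\frac{i\pi}4\Big).
\end{equation}
The traces are orthogonal, with $\E|\Tr U^\nu|^2=\min(\nu,N)$. This and the
mean value theorem for Dirichlet polynomials give
\begin{equation}\label{meansquare}
\E|P^*(z)|^2\ll(\Im z)^{-2}
\end{equation}
for $\Im z>0$, provided $\Im z\ll L$ on the line. Also
$\E|P^*-P|^2\ll L^{-2}$ for $\Im z\ge0$.

Let
$$
B=\{w:\ |\Re w|\le10,\ \tfrac1{10}\le\Im w\le2\},
$$
and let $\|q\|$ denote the supremum of $|q|$ on~$B$.

\begin{lemma}\label{lem:far}
Let $y$ be large, and on the line suppose $y\le KL$. Outside an event of
probability $O(e^{-cy})$:
\begin{enumerate}
\item[(a)] $|f(x+iy')|\le|f(x+iy/10)|$ for $|x|\le10y$ and $|y'|\le y/10$;
\item[(b)] $f$ has no zeros in $yB$, and $|f'/f+i\pi-P^*|\le e^{-cy}$ there.
\end{enumerate}
The constants depend only on~$K$.
\end{lemma}

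We take $K=1$ except in the proof of Theorem~\ref{thm:law}.

\begin{proof}
On the circle, (a) holds because the zeros are real. For $\Im z>0$,
$$
\frac{f'}f(z)+i\pi=\sum_{\nu\ge1}b_\nu Z_\nu e(\alpha_\nu z).
$$
So the difference in (b) has mean square $O(e^{-2\pi\delta\Im z})$ for
$\Im z\ge1$, and (b) follows from subharmonicity and Markov's inequality.

On the line, call a zero $x_0+iy_0$ of $f$ bad if $|y_0|>y/20$ and
$|x_0|\le10y+e^{|y_0|/5}$. Always $|y_0|\le L/4\pi$, so only zeros of $\zeta$
up to height $3T$ can be bad. By~\eqref{density}, $O(TLe^{-\pi u/2})$ of them
have $|y_0|>u$. Summing the lengths of the corresponding intervals of $\tau$,
we see that there is a bad zero with probability $O(e^{-cy})$. Suppose there
is none.

Then $y_0^2\le(x-x_0)^2+\frac12(y/10)^2$ for every zero and every $|x|\le10y$.
At the point $x+i\sqrt Y$, a conjugate pair contributes to $|f|^2$ the factor
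$$
Y^2+2Y\big((x-x_0)^2-y_0^2\big)+\big((x-x_0)^2+y_0^2\big)^2 .
$$
On $0\le Y\le(y/10)^2$ this is largest at the right endpoint. The same holds
for a real zero, and after pairing conjugates the exponential factors in the
Hadamard product have modulus independent of~$Y$. This proves~(a).

For $z\in yB$ put $s=\frac12-i\tau-2\pi iz/L=\sigma-it$, so that
$f(z)=\xi(s)$. By Stirling's formula,
$$
\frac{f'}f(z)=-\frac{2\pi i}L\Big(\frac L2+\frac12\log\frac\tau T
-\frac{i\pi}4+\frac{\zeta'}\zeta(s)\Big)+O\Big(\frac yT\Big).
$$
A zero enters the definition of $\sigma_t$ only if
$|\Re z-x_0|\le e^{6\pi\delta|y_0|}/2\pi\delta$. Since $6\pi\delta<\frac15$
and no zero is bad, such zeros have $|y_0|\le y/20$. Hence
$\sigma\ge\sigma_t$, and the conjugate of~\eqref{selberg} bounds the
difference in (b) by $O(e^{-cy}(1+|P^*(z')|))$, where $\Re z'=\Re z$ and
$1\le\Im z'\le2y$. By~\eqref{meansquare} and subharmonicity, the supremum of
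$|P^*(z')|$ over all such points has mean square $O(y^2)$. Markov's inequality
gives~(b).
\end{proof}

\subsection{Moments}

\begin{lemma}\label{lem:moments}
Let $g_1,\ldots,g_r$ be bounded and piecewise continuous, with $g_j$ supported
in $[0,a_j]$ and $\sum a_j\le\frac12$. Put
$Y_j=\sum_\nu b_\nu Z_\nu v(\alpha_\nu)g_j(\alpha_\nu)$. As $T$ or $N$ tends
to infinity, the expectation of $Y_1\cdots Y_r$, with any of the factors
conjugated, tends to the corresponding expectation for centered complex
Gaussians with
$$
\E\,Y_iY_j=0,\qquad
\E\,Y_i\overline{Y_j}=4\pi^2\int_0^\infty
\alpha\,v(\alpha)^2g_i(\alpha)\overline{g_j(\alpha)}\,d\alpha .
$$
The expectation is bounded in terms of $r$ and $\max_j\sup|g_j|$.
\end{lemma}

\begin{proof}
The measures $\sum|b_\nu|^2\delta_{\alpha_\nu}$ tend to
$4\pi^2\alpha\,d\alpha$; on the line this is Mertens' estimate. On the circle,
the mixed moments of the $Z_\nu$ whose indices have sum at most $N$ are those
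of independent standard complex Gaussians. This is the theorem of Diaconis and
Shahshahani, in the form~\cite[Theorem~2.1]{DE}.

On the line the product expands into at most $\sqrt T$ terms, each of the form
$O((mn)^{-1/2})(m/n)^{i\tau}$. If $m\ne n$ then
$\E(m/n)^{i\tau}\ll\sqrt{mn}/T$. So with error $O(T^{-1/2})$ we may take the
$Z_\nu$ independent and uniform on the unit circle. The cumulants of order
three or more are then $O(\max|b_\nu|)=O(1/L)$.
\end{proof}

\section{Locating almost equally spaced zeros}\label{sec:almost}

Nothing in this section is random. We take $k$ large and put $y=k/\pi$.

\subsection{The phase of a high derivative}

Let $S=\{|\Re s|\le8,\ |\Im s|\le\frac1{10}\}$. For $q$ holomorphic on $B$ and
$s\in S$, define
$$
I_q(s)=\sqrt{\frac k{2\pi}}\int_{-\pi/3}^{\pi/3}
\exp\Big(k(e^{i\phi}-1-i\phi)+\int_{s+i}^{s+ie^{i\phi}}q(w)\,dw\Big)d\phi .
$$
The first term in the exponent has real part at most $-k\phi^2/3$, and the
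second is at most $\|q\||\phi|$ in size. So by Laplace's method
\begin{equation}\label{laplace}
I_q(s)=1+O\Big(\frac{1+\|q\|}{\sqrt k}\Big)\qquad(\|q\|\le\sqrt k).
\end{equation}
Fix an absolute $\ve>0$ so small that, whenever $\|q\|\le2\ve\sqrt k$, we have
$|I_q-1|\le\frac12$ and the functions
$$
\ell_q(s)=\int_i^{s+i}q(w)\,dw+\log I_q(s),\qquad
h_q(s)=\frac{\ell_q(s)-\overline{\ell_q(\bar s)}}{2i}
$$
are at most $\frac13\sqrt k$ in size on~$S$.

\begin{lemma}\label{lem:phase}
Let $f$ be a real entire function satisfying Lemma~\ref{lem:far}(a), and put
$q_f(w)=y\big((f'/f)(yw)+i\pi\big)$. Suppose $\|q\|\le\ve\sqrt k$ and
$\|q_f-q\|\le e^{-ck}$. Then there are $\theta\in\R$ and a holomorphic
function $h=h_q+O(e^{-ck})$ on $S$, real on the real axis, such that the zeros
of $f^{(k)}(ys)$ in $[-6,6]$ are simple and are the solutions of
\begin{equation}\label{phase}
ks-h(s)\in\theta+\pi\Z .
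\end{equation}
\end{lemma}

\begin{proof}
Let $g(w)=f(yw)e^{ikw}$, so $g'/g=q_f$. For real $s$ apply Cauchy's formula on
the circle of radius $y$ about~$ys$. The two semicircles give conjugate
contributions, so $f^{(k)}(ys)$ is a positive constant times
$\Re\big(i^{-k}e^{-iks}A(s)\big)$, where
$$
A(s)=\sqrt{\frac k{2\pi}}\int_{-\pi/2}^{\pi/2}
e^{k(e^{i\phi}-1-i\phi)}g(s+ie^{i\phi})\,d\phi .
$$
Now let $s\in S$. The range $|\phi|\le\pi/3$ contributes $g(s+i)I_{q_f}(s)$.
On the rest of the range the exponential is at most $e^{-k/2}$ in size. Values
of $g$ on $B$ differ by a factor $e^{O(\sqrt k)}$, and (a) gives
$|g(w)|\le e^{k/5}|g(\Re w+i/10)|$ for $|\Im w|\le\frac1{10}$. Therefore
$$
A(s)=g(s+i)\big(I_{q_f}(s)+O(e^{-k/4})\big)
=g(i)\exp\big(\ell_q(s)+O(e^{-ck})\big).
$$
Let $h$ be the holomorphic extension of $\Im\log(A/g(i))$ from the real axis.
The zeros are given by~\eqref{phase}, and they are simple because
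$h'\ll\sqrt k$.
\end{proof}

\subsection{From the phase to the gaps}

Let $h$ be any holomorphic function on $S$ with $|h|\le\sqrt k$. It will be
important that $h$ need not be real on the real axis. For $|\Re u|\le7$ and
$|\Im u|\le\frac1{20}$, the equation $s=u+h(s)/k$ has a unique solution
$s(u)$, by Cauchy's estimate and the contraction principle. It is holomorphic
in $u$ and~$h$. Put
$$
X_h(u)=\frac k\pi\Big(h\big(s(u+\pi/k)\big)-h\big(s(u)\big)\Big),\qquad
\Phi_h(u)=\exp\Big(i\sum_{j=0}^{k-1}\lambda_jX_h(u+\pi j/k)\Big).
$$
In Lemma~\ref{lem:phase} the zeros are $s_n=s(u_n)$, with
$u_n=(\theta+\pi n)/k$, and
\begin{equation}\label{gap}
k(ys_{n+1}-ys_n-1)=X_h(u_n).
\end{equation}

Suppose $\sum|\lambda_j|\le\eta\sqrt k$, where $\eta$ will be chosen later.
Since $X_h\ll\sqrt k$, we have $|\Phi_h(u)|\le e^{C\eta k}$ for
$|\Re u|\le2$. Define
$$
W(s)=\sqrt{\frac\pi k}\,e^{-ks^2},\qquad
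\F(h)=\frac k\pi\int_{-1}^1W(s)\,\Phi_h\Big(s-\frac{h(s)}k\Big)
\Big(1-\frac{h'(s)}k\Big)ds .
$$
Then $\F$ is a holomorphic function of $h$ on the ball $|h|<\sqrt k$, and
\begin{equation}\label{Fbound}
\F(h)\ll e^{C\eta k}.
\end{equation}

\begin{lemma}\label{lem:sum}
Under the hypotheses of Lemma~\ref{lem:phase},
$$
\sum_{|s_n|\le1}W(s_n)\Phi_h(u_n)=\F(h_q)+O(e^{C\eta k-ck}).
$$
\end{lemma}

Note that the position $\theta$ of the lattice has disappeared.

\begin{proof}
Let $H(u)=W(s(u))\Phi_h(u)$. The left side is $\sum H(u_n)$, and
$\F(h)=\frac k\pi\int H(u)\,du$ over the same range. At a cost $O(e^{-k/2})$
we may move the endpoints to lie halfway between consecutive~$u_n$. By the
residue theorem, the difference between the sum and the integral is then an
integral of $H$, against a kernel of size $O(ke^{-2k|\Im u|})$, around the
rectangle through the endpoints with horizontal sides $\Im u=\pm\frac1{20}$.
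Since $s(u)=u+O(k^{-1/2})$,
$$
|H(u)|\le\exp\big(k(\Im u)^2-k(\Re u)^2+C\eta k+O(\sqrt k)\big).
$$
So the difference is $O(e^{C\eta k-k/20})$. By~\eqref{Fbound} and Cauchy's
estimate we may replace $\F(h)$ by $\F(h_q)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:law}}\label{sec:proof}

\subsection{Comparing the line and the circle}

Let $k$ be large and fixed, let $y=k/\pi$, and put $q(w)=yP(yw)$. Bounds for
probabilities and expectations in this subsection refer to the upper limit as
$T$ or $N$ tends to infinity.

Lemma~\ref{lem:moments} gives only a bounded number of moments of~$q$. But the
high frequencies in $q$ are heavily damped, so we can give them a higher
degree. Write $q=\sum_{j=1}^Jq_j$, where $J=\lceil3\delta k\rceil$ and $q_j$
contains the terms with $(j-1)/k<\alpha_\nu\le j/k$. For
$\Im w\ge\frac1{20}$ the limiting variance of $q_j(w)$ is at most
$$
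4\int_{j-1}^ju\,e^{-4u\Im w}\,du\ll e^{-j/10}.
$$
By Lemma~\ref{lem:moments} and subharmonicity,
$\E\|q_j\|^{2m}\le(Cme^{-j/10})^m$ whenever $mj\le k/4$. Take
$m_j=\lceil c_1k/j\rceil$, where $c_1\le\frac1{10}$ is a sufficiently small
absolute constant. Then $m_jj\le k/4$, and
\begin{equation}\label{blocks}
\E\Big(\frac{100\,e^{j/40}\|q_j\|}{\ve\sqrt k}\Big)^{2m_j}
\le e^{-jm_j/20}\le e^{-c_1k/20}.
\end{equation}

Let $\Omega$ be the event that the hypotheses of Lemma~\ref{lem:phase} hold,
that
\begin{equation}\label{small}
\|q_j\|\le\tfrac1{100}\,\ve\sqrt k\,e^{-j/40}\qquad(1\le j\le J),
\end{equation}
and, on the line, that $T+\sqrt T\le\tau\le2T-\sqrt T$. By
Lemma~\ref{lem:far}, the bound for $P^*-P$, and~\eqref{blocks}, we have
$\Prob(\Omega^c)\ll e^{-c_2k}$ for an absolute $c_2>0$.

\begin{proposition}\label{prop:compare}
If $\eta$ is a sufficiently small absolute constant, then
$$
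\E\big[1_\Omega\F(h_q)\big]=G(\lambda)+O(e^{-ck}),
$$
where $G(\lambda)$ is the same on the line and on the circle, and
$G(0)=1+O(e^{-k})$.
\end{proposition}

\begin{proof}
For complex $t$ put $q[t]=\sum_jt^jq_j$ and
$$
h_t(s)=\frac{\ell_{q[t]}(s)-\overline{\ell_{q[\bar t]}(\bar s)}}{2i},\qquad
\F(h_t)=\sum_{n\ge0}F_nt^n .
$$
The function $\F(h_t)$ is holomorphic in $t$, and is $O(e^{C\eta k})$, as long
as $\sum|t|^j\|q_j\|\le\ve\sqrt k$. By~\eqref{small}, on $\Omega$ this
includes the disc $|t|\le e^{1/80}$. Since $h_1=h_q$, Cauchy's estimate gives
\begin{equation}\label{truncate}
\F(h_q)=\sum_{n\le M}F_n+O(e^{C\eta k-M/80})\qquad\text{on }\Omega .
\end{equation}

Whether or not $\Omega$ occurs, we may use the disc $|t|\le1/(2\rho)$, where
$$
\rho=\max\Big(1,\ \max_j\big(\|q_j\|/\ve\sqrt k\big)^{1/j}\Big).
$$
Hence $F_n\ll e^{C\eta k}(2\rho)^n$. If $M\le c_1k$ then $M/j\le m_j$, so
\eqref{blocks} gives $\E\rho^{2M}\le1+J$. By the Cauchy--Schwarz inequality,
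\begin{equation}\label{offevent}
\E\Big[1_{\Omega^c}\sum_{n\le M}|F_n|\Big]
\ll\sqrt k\,2^Me^{C\eta k-c_2k/2}.
\end{equation}
Take $M=\lfloor\min(c_1,c_2/4)k\rfloor$, and then take $\eta$ small. By
\eqref{truncate} and~\eqref{offevent},
$$
\E\big[1_\Omega\F(h_q)\big]=\sum_{n\le M}\E F_n+O(e^{-ck}).
$$

It remains to see that each $\E F_n$ has the same limit in both settings. The
function $\F(h_q)$ is holomorphic in the pair consisting of $q$ and its
reflection $\overline{q(\bar w)}$. So $F_n$ is a finite sum of fixed bounded
multilinear forms in $q_{j_1},\ldots,q_{j_r}$, some of them reflected, with
$j_1+\cdots+j_r=n$. The $q_j$ are entire, and Lemma~\ref{lem:moments} bounds
their $2m_j$th moments on every disc. Hence their Taylor polynomials
approximate them on $B$ in $L^{2m_j}$, uniformly in $T$ and~$N$. As
$\sum_i1/(2m_{j_i})\le\frac12$, H\"older's inequality lets us replace the
$q_j$ by Taylor polynomials. We are left with products of Taylor coefficients.
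These are covered by Lemma~\ref{lem:moments}, because
$\sum_ij_i/k\le\frac12$. Put $G(\lambda)=\sum_{n\le M}\lim\E F_n$.

If $\lambda=0$ then $\F$ is affine in $h$, and $F_0=1+O(e^{-k})$ because
$\ell_0$ is constant. For $n\ge1$ each term of $F_n$ has either all or none of
its factors reflected, so $\E F_n\to0$.
\end{proof}

\subsection{Averaging over the zeros}

We have no description of the zeros outside~$\Omega$, but we can count them.
Put $\mathcal N=TL/2\pi$.

\begin{lemma}\label{lem:count}
If $k\ll L$, then $\Xi^{(k)}$ has at most $(1+o(1))\mathcal N$ zeros with real
part in $[T,2T]$.
\end{lemma}

\begin{proof}
If $F$ is real and of order $1$, with zeros $x_0+iy_0$ in the strip
$|y_0|\le\frac12$, then
\begin{equation}\label{poisson}
-\Im\frac{F'}F(x+iu)=\sum\frac{u-y_0}{(x-x_0)^2+(u-y_0)^2}>0
\qquad(u>\tfrac12).
\end{equation}
So the zeros of $F'$ lie in the same strip, and this applies to every
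derivative of~$\Xi$. On the line $u=1$ the ratio $\Xi^{(k)}/\Xi$ is thus a
product of $k$ factors in the lower half-plane, and its argument varies by at
most~$k\pi$. Integrate~\eqref{poisson} for $F=\Xi^{(k)}$ and $u=1$ over
$[T-\sqrt T,2T+\sqrt T]$. By Stirling's formula the result is
$(\pi+o(1))\mathcal N+O(k)$. Each zero to be counted contributes $\pi-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k$ is large. On the line, $\gamma_n$ corresponds to the zero
$s_n=(\gamma_n-\tau)L/2\pi y$ of $f^{(k)}(ys)$. Give it the weight
$$
\omega_n=\mathcal N\,\E\big[1_\Omega\,1_{|s_n|\le1}W(s_n)\big].
$$
Since $\int W=1/y$, we have $0\le\omega_n\le1$. Also $\omega_n=0$ unless
$T\le\gamma_n\le2T$. On $\Omega$, \eqref{gap} gives $X_n=X_h(u_n)+O(k/L)$. So
if $\eta$ is small and $T$ is large, Lemma~\ref{lem:sum} and
Proposition~\ref{prop:compare} give
$$
\frac1{\mathcal N}\sum_n\omega_n\Phi_n=G(\lambda)+O(e^{-ck}).
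$$
The case $\lambda=0$ says that $\sum\omega_n=(1+O(e^{-ck}))\mathcal N$. By
Lemma~\ref{lem:count},
$$
\sum_{T\le\gamma_n\le2T}(1-\omega_n)\ll e^{-ck}\mathcal N .
$$
As $|\Phi_n|=1$ we may remove the weights, and
$\varphi_T(\lambda)=G(\lambda)+O(e^{-ck})$.

On the circle, translate $f$ by an independent uniform element of $[0,N]$,
which does not change its law. Define the weights in the same way, by
averaging over the translation, with $N$ in place of~$\mathcal N$. There are
exactly $N$ zeros in a period. Taking the expectation over $U$ in the argument
above gives $\psi_N(\lambda)=G(\lambda)+O(e^{-ck})$.
\end{proof}

\subsection{Letting $k$ grow with $T$}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Now take $q(w)=yP^*(yw)$. By~\eqref{meansquare}, $\E\|q\|^2\ll1$. So with
probability $1-o(1)$ the hypotheses of Lemma~\ref{lem:phase} hold,
$\|q\|\le k^{1/8}$, and $T+\sqrt T\le\tau\le2T-\sqrt T$. On this event
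\eqref{laplace} and Cauchy's estimate give
$$
h'(s)=\Im q(i)+O(k^{-1/8})\qquad(s\in\R,\ |s|\le2k^{-1/4}).
$$
The zeros with $|s_n|\le k^{-1/4}$ are $(1+o(1))\pi/k$ apart, so
$\sum W(s_n)=1+o(1)$ over these zeros. For each of them, \eqref{gap} and
\eqref{Pstar} give
$$
X_n=\Im q(i)+\frac kL\log\frac\tau T+o(1)=Y+o(1),\qquad
Y=\frac{2k}L\Re\sum_m\frac{\Lambda(m)v(\log m/L)}{m^{1/2+2k/L-i\tau}} .
$$
Define weights $\omega_n$ as before, using this event and this range of~$s_n$.
They sum to $(1+o(1))\mathcal N$, so Lemma~\ref{lem:count} lets us remove
them. Thus $X_n$ has the same limiting distribution as~$Y$.

If $\kappa>0$, the terms with $m>m_0$ are uniformly small in mean square when
$m_0$ is large, and the Kronecker--Weyl theorem applies to the rest. If
$\kappa=0$, the higher prime powers and the primes above $T^{1/\sqrt k}$
contribute $o(1)$ in mean square. As in Lemma~\ref{lem:moments}, each moment
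of what remains can be computed with independent~$Z_p$. The summands are
$O(k/L)=o(1)$, and the variance is asymptotic to
$$
\frac{2k^2}{L^2}\sum_p\frac{\log^2p}{p^{1+4k/L}}\sim\frac18 .
$$
So the moments converge to those of the normal law.
\end{proof}

\section{Differentiation forgets nothing}\label{sec:forget}

We now prove Theorem~\ref{thm:converse}. Let $M(r)$ be the maximum of $|f|$ on
$|z|=r$. We identify nonzero entire functions which differ by a constant
factor, and use locally uniform convergence after normalizing $M(1)=1$. This
is a Polish space on which translations act continuously.

\subsection{The possible limits}

\begin{proposition}\label{prop:limits}
The laws of \eqref{line} and \eqref{circle} are tight as $T$ or $N$ tends to
infinity. Every limit law has these properties.
\begin{enumerate}
\item[(i)] It is invariant under real translations.
\item[(ii)] Almost surely $f$ has order at most $1$, and $f'/f\to-i\pi$ as
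$z\to\infty$ in the sector $|\Re z|\le\Im z$.
\item[(iii)] $\big|\log|f(n)/f(0)|\big|\to\infty$ in probability as
$n\to\infty$.
\end{enumerate}
\end{proposition}

Note that by (i) any given point is almost surely not a zero. Property (iii)
is a local form of Selberg's central limit theorem.

\begin{proof}
By Lemma~\ref{lem:far} and~\eqref{meansquare}, with probability $1-O(1/y)$ we
have
\begin{equation}\label{closed}
|f'+i\pi f|\le y^{-1/2}|f|\ \text{ on }yB,\qquad M(2y)\le e^{Cy}M(y).
\end{equation}
The second inequality follows from the first, part (a) of the lemma, and
$|f(\bar z)|=|f(z)|$. Since $\log M(r)$ is convex in $\log r$, it bounds
$M(2y)/M(1)$ in terms of~$y$. Tightness follows from Montel's theorem. The
conditions~\eqref{closed} are closed, so they hold in the limit with
probability $1-O(1/y)$. The Borel--Cantelli lemma along $y=2^j$ gives~(ii). A
fixed translation changes the law of $\tau$ by $o(1)$ in total variation, and
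does not change the law of~$U$, which gives~(i).

For (iii), fix a large $y_1$ and integrate $f'/f$ along the path with vertices
$iy_1$, $in$, $n+in$, $n+iy_1$. Apply Lemma~\ref{lem:far}(b) to $f(z)$ and to
$f(z+n)$, for each $y=2^jy_1\le2n$. Before the limit is taken, outside an
event of probability $O(e^{-cy_1})+o(1)$,
$$
\log\Big|\frac{f(n+iy_1)}{f(iy_1)}\Big|
=\Re\int_{iy_1}^{n+iy_1}P(z)\,dz+O(1).
$$
The terms with $\alpha_\nu>1/m$ contribute $O(\log m)$ in mean square. By
Lemma~\ref{lem:moments}, the limiting moments of the rest, up to order $m/2$,
are those of a centered Gaussian with variance
$$
\frac12\int_0^{1/m}v(\alpha)^2e^{-4\pi\alpha y_1}|e(\alpha n)-1|^2\,
\frac{d\alpha}\alpha=\log n+O_{m,y_1}(1).
$$
Let $m\to\infty$ slowly with $n$ and use the method of moments. It follows
that, under the limit law, the probability that $\log|f(n+iy_1)/f(iy_1)|$ lies
in a given bounded interval has upper limit $O(e^{-cy_1})$ as $n\to\infty$. By
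(i) the law of $\log|f(n+iy_1)/f(n)|$ does not depend on $n$, so the same
holds for $\log|f(n)/f(0)|$. Now let $y_1\to\infty$.
\end{proof}

\subsection{Recovering the constants of integration}

\begin{proposition}\label{prop:unique}
Let $Q=(D-a)^k$, where $k\ge0$ and $a=0$ or $a=i\pi$. Suppose two laws satisfy
(i)--(iii), and the zeros of $Qf$ have the same distribution under both. Then
the laws are equal.
\end{proposition}

\begin{proof}
We use the relatively independent joining of ergodic theory. Choose a zero set
according to the common distribution, and then choose $f_1$ and $f_2$
independently from the two laws, conditioned on $Qf$ having that zero set.
Conditional laws are unique almost everywhere, so the law of the pair is
invariant under $z\mapsto z+1$.

By (ii) and Cauchy's estimate, $Qf_j/f_j\to(-i\pi-a)^k\ne0$ in a smaller
sector. So $(Qf_j)'/Qf_j\to-i\pi$ along the positive imaginary axis. The
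functions $Qf_1$ and $Qf_2$ have the same zeros and order at most~$1$. Their
ratio is therefore a constant times $e^{bz}$, and the limit just found gives
$b=0$. Scale $f_2$ so that $Qf_1=Qf_2$. Then
$$
f_1(z)-f_2(z)=e^{az}R(z)
$$
for a polynomial $R$.

Suppose the translation invariant event $R\ne0$ has positive probability. On
it, let $r$ be the leading coefficient of~$R$. The number $|f_1(0)/r|$ is
unchanged when $f_1$ and $f_2$ are scaled together, so it is a function of the
pair. Translation by $n$ changes it to $|f_1(n)/r|$, because $|e^{an}|=1$. So,
conditionally on this event, $\log|f_1(n)/r|$ is finite and has a distribution
independent of~$n$. Then $\log|f_1(n)/f_1(0)|$ is tight on an event of
positive probability, contrary to~(iii). Hence $f_1=f_2$ almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

The zeros of~\eqref{circle} converge to the sine process, as Dyson showed. By
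Proposition~\ref{prop:limits} and the case $k=0$ of
Proposition~\ref{prop:unique}, the functions \eqref{circle} have a unique
limit law~$\mu$. Up to normalization it is the law constructed in~\cite{CNN}.

Hurwitz's theorem shows that the zeros of $Qf$ depend continuously on $f$
wherever $Qf$ is not identically zero. So, by tightness, (A) says that under
every limit law of~\eqref{line} the zeros of $f$ are distributed as they are
under~$\mu$. Statement (B) says the same for $D^kf$. For (C), Stirling's
formula gives
$$
\zeta\Big(\frac12+i\tau+\frac{2\pi iz}L\Big)
=C(\tau)\,e^{-i\pi z}f(z)\,(1+o(1))
$$
uniformly on compact sets. On the circle, $\det(I-e(-z/N)U)$ is a constant
times $e^{-i\pi z}f(z)$. So (C) says the same for $(D-i\pi)^kf$. By
Proposition~\ref{prop:unique}, each of the three statements holds if and only
if every limit law of~\eqref{line} is~$\mu$. \qed

\end{document}
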